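\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[all]{xy}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\rM}{\widetilde{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\git}{/\!\!/}
\newcommand{\too}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
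\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{The motivic Conner problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Kraft, Petrie and Randall, which rests on Oliver's solution of the Conner conjecture, the quotient of a topologically contractible complex affine variety by a reductive group is contractible. We prove that the motivic analogue is false. Every disconnected reductive group, and in particular every nontrivial finite group, acts on an $\bbA^1$-contractible smooth affine variety whose quotient has nonzero reduced motivic cohomology. We also prove that the motivic analogue is true for tori with integral coefficients, and for all reductive groups acting on smooth varieties with rational coefficients. In both cases the reduced motive of the quotient lies in the thick subcategory generated by the Tate twists of the reduced motive of the variety. We give applications to actions on affine space and to projective GIT quotients with strictly semistable points.
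\end{abstract}

\maketitle

\section{Statement of results}\label{sec:intro}

A {\em variety} is a reduced quasi-projective $\bbC$-scheme. Every variety $X$, smooth or not, has a motive $M(X)$ in Voevodsky's category $\DM$ of motives with integral coefficients \cite{Voevodsky,CD2}. The {\em reduced motive} $\rM(X)$ is the fiber of $M(X)\to\bbZ$, and $X$ is called {\em motivically acyclic} if $\rM(X)=0$. Examples include the affine spaces and, more generally, the smooth varieties which are $\bbA^1$-contractible in the sense of Morel--Voevodsky \cite{MV}; consult the survey \cite{AO}.

\begin{notation}
Given a motive $M$, we write $\langle M\rangle$ for the thick subcategory generated by the Tate twists $M(i)$, $i\in\bbZ$. A subscript $\bbQ$ indicates rational coefficients.
\end{notation}

Let $G$ be a reductive group, not necessarily connected, acting on $X$. We write $X\git G$ for the good quotient when it exists as a variety, as it does when $X$ is affine. Conner \cite{Conner} conjectured, and Oliver \cite{Oliver} proved, that the orbit space of a compact Lie group acting on a Euclidean space is contractible. Building on Oliver's work, Kraft--Petrie--Randall \cite{KPR} showed that if $X$ is affine and $X(\bbC)$ is contractible, then $(X\git G)(\bbC)$ is contractible. The {\em motivic Conner problem} is the corresponding question for motives:
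\begin{center}
{\em If $X$ is affine and motivically acyclic, is $X\git G$ motivically acyclic?}
\end{center}
Our main result answers it in the negative, even for smooth $\bbA^1$-contractible varieties.

\begin{theorem}[Disconnected groups]\label{thm:counter}
Let $G$ be a reductive group whose group of components has an element of order $n>1$. There is an $\bbA^1$-contractible smooth affine variety $X$ with a $G$-action such that
$$\Hom_{\DM}\big(\rM(X\git G),\bbZ(a)[b]\big)\simeq\bbZ/n$$
for some integers $a$ and $b$. In particular, $X\git G$ is not motivically acyclic.
\end{theorem}

By \cite{KPR}, these quotients are topologically contractible. The next two results show that no such example exists for a torus, and that for smooth varieties the failure is always a torsion phenomenon.

\begin{theorem}[Tori]\label{thm:tori}
Let $T$ be a torus acting on a possibly singular variety $X$.
\begin{itemize}
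\item[(i)] We have $\rM(X^T)\in\langle\rM(X)\rangle$.
\item[(ii)] If $X$ admits a good quotient, then $\rM(X\git T)\in\langle\rM(X)\rangle$.
\end{itemize}
\end{theorem}

\begin{theorem}[Reductive groups]\label{thm:reductive}
Let $G$ be a reductive group acting on a smooth variety $X$ which admits a good quotient. Then $\rM(X\git G)_\bbQ\in\langle\rM(X)_\bbQ\rangle$.
\end{theorem}

When $\rM(X)=0$, Theorems \ref{thm:tori}(ii) and \ref{thm:reductive} give a positive answer to the motivic Conner problem, with integral and with rational coefficients respectively.

\begin{remark}[Strategy of proof]
The positive results compare the quotient with the Borel construction. The difference is expressed through fixed loci of diagonalizable subgroups, whose motives are in turn controlled by the Borel construction. For a finite group this breaks down, because the fibers of the Borel construction are twisted forms of $X$. To exploit this, we construct a finite motivic spectrum over $\bbG_m$ which has nonzero motive but vanishes on the $n$-fold cover. We then realize it by smooth affine varieties.
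\end{remark}

\begin{remark}[Earlier work]
We know of no previous treatment of the motivic Conner problem. The closest work, besides \cite{KPR}, is that of Hoyois--Krishna--{\O}stv{\ae}r \cite{HKO} on motives and equivariant $K$-theory of Koras--Russell threefolds. Several ingredients have well-known ancestors.
\begin{itemize}
\item[(i)] Proposition \ref{prop:smith} is a version of Borel's localization argument; compare \cite{Thomason,EG}.
\item[(ii)] The chains of elementary abelian subgroups in \S\ref{sec:reductive} come from the work of Brown \cite{Brown} and Jackowski--McClure \cite{JM}.
\item[(iii)] The spectrum in \S\ref{sec:counter} lifts an exact but non-split complex of permutation modules. Such complexes are known to define nonzero Artin motives; consult Balmer--Gallauer \cite{BG}.
\item[(iv)] Our smooth models are affine modifications in the sense of Kaliman--Zaidenberg \cite{KZ}. Their relation with $\bbP^1$-suspension is due to Asok--Dubouloz--{\O}stv{\ae}r \cite{ADO}.
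\end{itemize}
\end{remark}

\begin{remark}[What remains open]
We do not decide the problem with integral coefficients for connected non-abelian groups. We also do not know whether $X$ can be an affine space in Theorem \ref{thm:counter}.
\end{remark}

\section{Applications}

\subsection{Actions on affine space}
For a linear action on $\bbA^d$, the fixed locus and the quotient are contracted by scaling. The next result requires no linearity.

\begin{corollary}
Let $X$ be a motivically acyclic smooth affine variety, for example $X=\bbA^d$.
\begin{itemize}
\item[(i)] For every action of a torus $T$, the varieties $X^T$ and $X\git T$ are motivically acyclic. Moreover, every vector bundle on $X^T$ is stably trivial.
\item[(ii)] For every action of a reductive group $G$, the quotient $X\git G$ has the rational motivic cohomology of a point.
\end{itemize}
\end{corollary}
\begin{proof}
Apply Theorems \ref{thm:tori} and \ref{thm:reductive}. The variety $X^T$ is smooth, affine and connected, and its Chow groups vanish in positive codimension. Hence $K_0(X^T)=\bbZ$.
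\end{proof}

\subsection{Projective quotients}
When all semistable points are stable, the rational motive of a GIT quotient can be studied through Kirwan's stratification; compare \cite{dB}. In general, Kirwan's partial desingularization brings in fixed loci of non-abelian subgroups, to which localization does not apply. Theorem \ref{thm:reductive} avoids these loci.

\begin{corollary}
Let $G$ be a reductive group acting on a smooth projective variety $Y$ with a linearized ample line bundle. Then $M(Y^{ss}\git G)_\bbQ\in\langle M(Y)_\bbQ\rangle$. In particular, if $M(Y)_\bbQ$ is mixed Tate, then so is $M(Y^{ss}\git G)_\bbQ$.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:reductive}, it is enough to show that $M(Y^{ss})\in\langle M(Y)\rangle$. We argue by induction on $\dim Y$, and may assume that $G$ and $Y$ are connected and $Y^{ss}\neq\emptyset$. By \cite[\S12--13]{Kirwan}, the complement of $Y^{ss}$ is stratified by smooth varieties $G\times^PY'$. Here $P$ is parabolic and $Y'$ is a Zariski locally trivial bundle of affine spaces over a semistable locus $Z^{ss}$, where $Z$ is a union of components of the fixed locus of a torus. Theorem \ref{thm:tori}(i) and the induction hypothesis give $M(Z^{ss})\in\langle M(Y)\rangle$. We conclude using the Gysin triangles for the Bruhat cells of $G/P$ and for the strata.
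\end{proof}

\section{Motives of singular varieties}
We regard $\DM$ as a compactly generated stable $\infty$-category, and use the following facts \cite{Voevodsky,CD1,CD2}.
\begin{itemize}
\item[(M1)] The motive of a separated $\bbC$-scheme of finite type is compact and depends only on the reduced scheme. The functor $M$ is monoidal and $\bbA^1$-invariant. It sends Nisnevich squares and abstract blow-up squares to cocartesian squares. We have Thom isomorphisms for vector bundles and Gysin triangles for smooth pairs.
\item[(M2)] The category $\DM$ extends to a formalism of six operations on such schemes, and $M(X)=f_!f^!\bbZ$ for the structure map $f$.
\item[(M3)] Rational motives satisfy \'etale descent. They therefore extend to quotient stacks, and $M([X/G])_\bbQ$ is the realization of the simplicial motive $M(G^\bullet\times X)_\bbQ$.
\end{itemize}

\begin{lemma}\label{lem:colim}
Let $M$ be a compact motive. Every sequence whose $j$-th term is $M(j)[2j]$ has zero colimit.
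\end{lemma}
\begin{proof}
For $Y$ smooth we have $H^s(Y,\bbZ(w))=0$ when $s>w+\dim Y$. Since compact motives are dualizable, it follows that for every compact $M'$ the group $\Hom(M',M(j)[2j])$ vanishes for $j\gg0$.
\end{proof}

\begin{notation}\label{not:T}
Given a variety $X$, let $\cT(X)$ be the localizing subcategory generated by the Tate twists of $\rM(X)$. It is stable under tensoring with mixed Tate motives. By \cite[Lem.~2.2]{Neeman}, its compact objects form $\langle\rM(X)\rangle$. Hence, in Theorems \ref{thm:tori} and \ref{thm:reductive} it is enough to prove membership in $\cT(X)$ or in its rational variant.
\end{notation}

\section{Borel construction and fixed points}\label{sec:borel}
In this section $\bbG_m$ acts on a variety $X$, and $D\subseteq\bbG_m$ is either $\bbG_m$ or $\mu_p$ with $p$ prime. We put $Z:=X^D$ and assume that $D$ acts freely on $X\setminus Z$, which is automatic for $D=\mu_p$. Following \cite{MV,Totaro}, put
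$$X_j:=(X\times(\bbA^j\setminus0))/D,\qquad B_j:=(\bb A^j\setminus0)/D,\qquad M_D(X):=\colim_jM(X_j),$$
where $D$ acts on $\bbA^j$ by scaling. Write $M(BD):=\colim_jM(B_j)$, and let $\rM_D(X)$ be the fiber of $M_D(X)\to M(BD)$.

\begin{lemma}\label{lem:borel}
The fiber of $M(X_j)\to M(B_j)$ lies in $\cT(X)$ for every $j$. Consequently, $\rM_D(X)\in\cT(X)$.
\end{lemma}
\begin{proof}
Over the open subset $\{y_i\neq0\}$ of $B_j$, the map $(x,y)\mapsto(y_i^{-1}\cdot x,y)$ identifies $X_j\to B_j$ with a product with fiber $X$. These open subsets and their intersections are products of copies of $\bbA^1$ and $\bbG_m$. The claim follows by Mayer--Vietoris.
\end{proof}

Note that this proof uses the action of the whole of $\bbG_m$, even when $D=\mu_p$.

\begin{proposition}[Fixed points]\label{prop:smith}
If $D=\bbG_m$, then $\rM(Z)\in\cT(X)$. If $D=\mu_p$, then $\rM(Z)\otimes\bbZ/p\in\cT(X)$.
\end{proposition}
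\begin{proof}
Let $c$ be the pull-back to $B_j$ of the hyperplane class of $\bbP^{j-1}$. For every $B_j$-scheme $Y$ it induces a natural map $c\colon M(Y)\to M(Y)(1)[2]$.

Put $U:=X\setminus Z$. On $U_j$, the class $c$ comes from a line bundle on $U/D$ which does not depend on $j$. If this line bundle is trivialized by a cover with $N$ members, then $c^N=0$ on $U_j$. Take $j=N+1$, and let $\iota\colon U_j\to X_j$ be the inclusion and $f$ the structure map of $X_j$. By (M2), the cone $C$ of $M(Z_j)\to M(X_j)$ is $f_!\iota_*\iota^*f^!\bbZ$. A cohomology class acts on an object $\iota_*(-)$ through its restriction to $U_j$. Therefore $c^N$ acts as zero on $C$.

We have $Z_j=Z\times B_j$. By Lemma \ref{lem:borel}, the boundary map $C\to\rM(Z)\otimes M(B_j)[1]$, which commutes with $c$, is invertible in $\DM/\cT(X)$. Hence $\id\otimes c^N$ vanishes on $\rM(Z)\otimes M(B_j)$ in this quotient category.

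If $D=\bbG_m$, then $B_j=\bbP^N$. The composition
\begin{equation}\label{eq:top}
\bbZ(N)[2N]\too M(\bbP^N)\stackrel{c^N}{\too}M(\bbP^N)(N)[2N]\too\bbZ(N)[2N]
\end{equation}
is the identity, so $\rM(Z)$ vanishes in $\DM/\cT(X)$.

If $D=\mu_p$, then $B_j$ is the complement of the zero section in $\mathcal{O}_{\bbP^N}(-p)$. Thus $M(B_j)$ is the fiber of $pc\colon M(\bbP^N)\to M(\bbP^N)(1)[2]$, and $M(B_j)\otimes\bbZ/p\to M(\bbP^N)\otimes\bbZ/p$ is a split epimorphism. It commutes with $c$. So $c^N$ vanishes on $\rM(Z)\otimes\bbZ/p\otimes M(\bbP^N)$ in $\DM/\cT(X)$, and \eqref{eq:top} applies again.
\end{proof}

\begin{proposition}[Quotients]\label{prop:pushout}
If $X\git D$ exists, then the following square is cocartesian:
\begin{equation}\label{eq:pushout}
\xymatrix{M_D(Z)\ar[r]\ar[d]&M_D(X)\ar[d]\\ M(Z)\ar[r]&M(X\git D)\,.}
\end{equation}
\end{proposition}
\begin{proof}
Assume first that $D=\bbG_m$. Let $X^+$, resp.\ $X^-$, be the closed subvariety of points which have a limit at $0$, resp.\ at $\infty$. Put
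$$S_j:=(X\times\bbA^j)\git D,\qquad Q_j:=\big((X\times\bbA^j)\setminus(X^-\times0)\big)/D,\qquad P_j:=\big((X^+\times\bbA^j)\setminus(Z\times0)\big)/D.$$
The variation of GIT map $Q_j\to S_j$ is projective. It is an isomorphism away from $Z\subseteq S_j$, and the preimage of $Z$ is $P_j$. Scaling $\bbA^j$ contracts $S_j$ onto $X\git D$. By (M1), $M(X\git D)$ is therefore the pushout of
$$M(Z)\longleftarrow M(P_j)\too M(Q_j)\,.$$
Now $X_j$ is open in $Q_j$. Its complement is the zero section of a vector bundle of rank $j$ over $(X\setminus X^-)/D$, and the total space of this bundle is open in $Q_j$. Lemma \ref{lem:colim} gives $\colim_jM(Q_j)\simeq M_D(X)$. Similarly $\colim_jM(P_j)\simeq M_D(X^+)$. Finally $M_D(Z)\simeq M_D(X^+)$, because the action on $X^+$ extends to an equivariant contraction $\bbA^1\times X^+\to X^+$ onto $Z$.

Assume now that $D=\mu_p$. For an arbitrary $\mu_p$-variety $X$, let $\delta(X)$ be the total cofiber of \eqref{eq:pushout}. The functor $\delta$ is $\bbA^1$-invariant. It satisfies descent for invariant Zariski covers and for equivariant abstract blow-ups. It vanishes when the action is trivial and, by Lemma \ref{lem:colim}, when the action is free.

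By equivariant resolution of singularities and induction on the dimension, we may assume that $X$ is smooth. Working Zariski locally near a fixed point, we may further assume that there is an equivariant \'etale map $X\to W_0\oplus W_1$ to a representation with invariant part $W_0$, such that $Z$ is the preimage of $W_0$. Remove from $X\times_{W_0}Z$ the off-diagonal components of $Z\times_{W_0}Z$, and call the result $X'$. The maps $X'\to X$ and $X'\to Z\times W_1$ are equivariant, \'etale, and isomorphisms over the fixed loci. They preserve stabilizers, so they induce \'etale maps of quotients. Nisnevich excision and the vanishing of $\delta$ on the free parts give
$$\delta(X)\simeq\delta(X')\simeq\delta(Z\times W_1)\simeq\delta(Z)=0\,.\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{thm:tori}}
Fixed loci and good quotients can be formed one factor of $T$ at a time, so we may assume that $T=\bbG_m$. Let $D$ and $Z$ be as in \S\ref{sec:borel}. Compare the square \eqref{eq:pushout} for $X$ with the one for a point, and use Lemma \ref{lem:borel}. We obtain
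\begin{equation}\label{eq:formula}
\rM(X\git D)\simeq\rM(Z)\otimes\rM(BD)[1]\qquad\text{in }\DM/\cT(X)\,.
\end{equation}
The description of $M(B_j)$ in the proof of Proposition \ref{prop:smith} gives
$$\rM(B\bbG_m)\simeq\bigoplus_{i\geq1}\bbZ(i)[2i],\qquad\rM(B\mu_p)\simeq\bigoplus_{i\geq1}\bbZ/p(i)[2i-1]\,.$$
By Proposition \ref{prop:smith}, the right-hand side of \eqref{eq:formula} therefore vanishes in both cases.

In particular, $\rM(X/\mu_p)\in\cT(X)$. The variety $X/\mu_p$ carries an action of $\bbG_m/\mu_p\simeq\bbG_m$, so we can iterate. We obtain $\rM(X/\mu_N)\in\cT(X)$ for every $N\geq1$. Choose $N$ divisible by the orders of all the finite stabilizers. Then $\bbG_m/\mu_N$ acts on $X/\mu_N$ freely away from its fixed locus. This fixed locus is $X^T$, and the good quotient is $X\git T$ if the latter exists. Proposition \ref{prop:smith} and \eqref{eq:formula}, applied to this action with $D=\bbG_m$, prove (i) and (ii).

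\section{Proof of Theorem \ref{thm:reductive}}\label{sec:reductive}
In this section all motives have rational coefficients. The proof has three steps. The first two establish an analogue of Proposition \ref{prop:pushout}, and the third is an induction on the dimension.

Given a reductive group $H$, let $T_H$ be a maximal torus, $N_H$ its normalizer, and $W_H:=N_H/T_H$. Call a prime $\ell$ {\em good for $H$} if $\ell\nmid|W_H|$. In this case every finite $\ell$-subgroup of $H$ lies in a maximal torus. Indeed, it has a fixed point on $H/N_H$, whose Euler characteristic is $1$, and it maps trivially to $W_H$.

Let $X$ be a smooth $G$-variety with a good quotient. Call $\ell$ {\em good for $(G,X)$} if it is good for $G$ and for the stabilizers of all closed orbits. These stabilizers are reductive and fall into finitely many conjugacy classes \cite{Luna}, so almost all primes are good.

Fix a good prime $\ell$. For $j\geq0$, let $X_{(j)}$ be the scheme parametrizing a point $x\in X$ together with a chain $1\neq E_0\subsetneq\cdots\subsetneq E_j$ of elementary abelian $\ell$-subgroups of its stabilizer. Conjugacy classes of homomorphisms from a finite group to $G$ are open, and so
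\begin{equation}\label{eq:chains}
X_{(j)}=\coprod_\sigma G\times^{G_\sigma}X^{E_\sigma}\,.
\end{equation}
Here $\sigma$ runs through representatives of the finitely many conjugacy classes of such chains in $G$, the group $E_\sigma$ is the largest member of $\sigma$, and $G_\sigma$ is the normalizer of $\sigma$, which is reductive. The $X_{(j)}$ form a semi-simplicial $G$-variety which is affine over $X$. Let $\delta_G(X)$ be the total cofiber of the square
\begin{equation}\label{eq:square}
\xymatrix{|M([X_{(\bullet)}/G])|\ar[r]\ar[d]&M([X/G])\ar[d]\\ |M(X_{(\bullet)}\git G)|\ar[r]&M(X\git G)\,.}
\end{equation}
It depends only on the stack $[X/G]$. We claim that $\delta_G(X)=0$.

\subsection*{Step I: the case of a point}
Let $\ell$ be good for $H$. We show that $\delta_H(\mathrm{pt})=0$. If $H$ is finite, there are no chains and $M(BH)=\bbQ$, so this is clear.

Otherwise, let $\Delta_\bullet$ be the order complex of the poset of nontrivial subgroups of $T_H[\ell]$. It is contractible, since the poset has a largest element. Two chains in $T_H[\ell]$ which are conjugate under $H$ are conjugate under $N_H$, by the conjugacy of maximal tori in their centralizers. Hence $\mathrm{pt}_{(\bullet)}\git H=\Delta_\bullet/W_H$, and the bottom arrow of \eqref{eq:square} is invertible.

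For every reductive group $H'$ we have $M(H'/N_{H'})=\bbQ$, and thus $M(BN_{H'})\simeq M(BH')$ by (M3). Apply this to $H$ and to the groups $H_\sigma$, all of which have maximal torus $T_H$. The top arrow of \eqref{eq:square} becomes $|M([\Delta_\bullet/N_H])|\to M(BN_H)$. It is invertible because $\Delta_\bullet$ is contractible.

\subsection*{Step II: \'etale slices}
Put $S:=X\git G$ and fix a motive $K$. By (M3) and flat base change for good quotients, the mapping spectra
$$\mathcal{F}_X(U):=\mathrm{Map}\big(\delta_G(X\times_SU),K\big),\qquad U\to S\ \text{\'etale},\ U\ \text{affine},$$
define a sheaf on the small \'etale site of $S$. It is enough to show that $\mathcal{F}_X$ vanishes near each closed point $s\in S$. Let $H$ be the stabilizer of the closed orbit over $s$. We argue by induction on $(\dim H,|\pi_0H|)$, simultaneously for all pairs $(G,X)$ for which $\ell$ is good.

By Luna's \'etale slice theorem \cite{Luna}, we may replace $(G,X,s)$ by $(H,V,0)$, where $V$ is the slice representation. By scaling, every stabilizer of a closed orbit in $V$ occurs near $0$, and hence in $X$. So $\ell$ is good for $(H,V)$.

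Write $V=V^H\oplus V'$. Closed orbits outside $V^H$ have smaller stabilizers. By induction, $\mathcal{F}_V$ is supported on the closed subscheme $V^H\times0$ of $V\git H=V^H\times(V'\git H)$. It therefore vanishes as soon as its direct image along the projection to $V^H$ does. The value of this direct image on $U\to V^H$ is $\mathrm{Map}(\delta_H(U\times V'),K)$. Scaling $V'$ and applying Step I, we obtain
$$\delta_H(U\times V')\simeq M(U)\otimes\delta_H(\mathrm{pt})=0\,.$$
This proves the claim.

\subsection*{Step III: induction}
We now prove the theorem by induction on $\dim X$, for all $G$ at once. The reduced motive of $X\git G$ is a summand of that of $X\git G^0$, so we may assume that $G$ is connected. If $X$ is disconnected, then $\cT(X)$ contains $\bbQ$ and the motives of the components of $X$. So we may assume that $X$ is connected, and also that $G$ acts faithfully.

The torus $T_G$ has finitely many stabilizers on $X$. Choose a prime $\ell$ which is good for $(G,X)$ and does not divide the number of components of any intersection of these stabilizers. Let $E\subseteq T_G[\ell]$ be nontrivial. Let $A\subseteq T_G$ be the intersection of the stabilizers which contain $E$, with $A=T_G$ if there are none. Then $X^E=X^A$ and $E\subseteq A^0$, so $X^E$ is the fixed locus of the torus $A^0$. Theorem \ref{thm:tori}(i) gives $\rM(X^E)\in\cT(X)$. Moreover, $X^E$ is smooth, and $\dim X^E<\dim X$ because the action is faithful.

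Take the fiber of the map from the square \eqref{eq:square} for $X$ to the one for a point. The result is a cocartesian square with lower right corner $\rM(X\git G)$. We check that the other three corners lie in $\cT(X)$.
\begin{itemize}
\item The upper right corner is $|M(G)^{\otimes\bullet}\otimes\rM(X)|$. It lies in $\cT(X)$ because $M(G)$ is mixed Tate.
\item By \eqref{eq:chains}, the upper left corner is built from the motives $|M(G_\sigma)^{\otimes\bullet}\otimes\rM(X^{E_\sigma})|$. These lie in $\cT(X)$ for the same reason.
\item The lower left corner is built from the motives $\rM(X^{E_\sigma}\git G_\sigma)$. These lie in $\cT(X^{E_\sigma})\subseteq\cT(X)$ by induction.
\end{itemize}
Hence $\rM(X\git G)\in\cT(X)$, which concludes the proof.

\section{Smooth models of finite motivic spectra}\label{sec:models}
Let $B$ be a smooth affine variety, $\cS$ the category of smooth affine $B$-schemes, and $\SH(B)$ the stable motivic homotopy category. We write $Y_+$ for the suspension spectrum of $Y\in\cS$, and $\one=B_+$. Twists are normalized so that $\bbT:=\bbA^1/\bbG_m$ is $\one(1)[2]$. Given $Y\in\cS$ and a smooth $B$-morphism $g\colon Y\to\bbA^1_B$, put
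$$\Phi(Y,g):=\cone\big(g^{-1}(1)_+\too Y_+\big)\in\SH(B)\,.$$

\begin{proposition}\label{prop:model}
Let $N$ belong to the smallest triangulated subcategory of $\SH(B)$ containing all the $Y_+$. Then $\Phi(Y,g)\simeq N(a)[b]$ for some pair $(Y,g)$ and some integers $a$ and $b$.
\end{proposition}

The proof combines two lemmas.

\begin{lemma}\label{lem:cube}
Up to twist and shift, $N$ is the total cofiber of a commutative cube in $\cS$.
\end{lemma}
\begin{proof}
Call a presheaf of spaces on $\cS$ {\em finite} if it is the colimit of a diagram in $\cS$ indexed by a finite simplicial set. Finite presheaves are closed under products. They are also closed under finite colimits. To see this, model presheaves by simplicial sets over the nerve of $\cS$, with the contravariant model structure \cite[\S2.1--2.2]{Lurie}. A map from a finite simplicial set $K$ to a fibrant replacement of a finite $K'$ factors through a finite right anodyne extension of $K'$. Pushouts are then modelled by finite double mapping cylinders.

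Motivic spaces over $B$ are obtained from presheaves on $\cS$ by inverting a set of maps between finite presheaves, given by affine Nisnevich squares and by $\bbA^1$-projections; consult \cite{AHW}. By the small object argument, the motivic localization of a finite presheaf is a filtered colimit of finite presheaves along motivic equivalences. By compactness, every map in $\SH(B)$ between suspension spectra of pointed finite presheaves $F$ and $F'$ is therefore induced, after $\bbT$-suspension, by a roof $F\to F''\leftarrow F'$ of pointed finite presheaves whose second arrow is a motivic equivalence. It follows that the twists and shifts of these suspension spectra form a triangulated subcategory. Up to twist and shift, $N$ is thus the cone of $\Sigma^\infty F_+\to\one$ for a finite presheaf $F$.

Every finite simplicial set receives a cofinal map from the nerve of a finite poset \cite[\S4.2.3]{Lurie}. So $F=\colim_{\alpha\in A}Y_\alpha$ for a finite poset $A$. Define a cube, contravariant in the subsets $I\subseteq A$, by
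$$Y(\emptyset):=B,\qquad Y(I):=Y_{\min I}\ \text{ if $I$ is a nonempty chain},\qquad Y(I):=\emptyset\ \text{ otherwise}.$$
The map $I\mapsto\min I$ from the opposite of the poset of nonempty chains to $A$ is cofinal. Hence the total cofiber of this cube is the cone of $\Sigma^\infty F_+\to\one$.
\end{proof}

\begin{lemma}\label{lem:deform}
Let $Y_1\hookrightarrow Y_0$ be a closed immersion of affine schemes which are smooth over $\bbA^1_B$, with structure maps denoted by $g$. Let $t\colon Y^\sharp\to\bbA^1$ be the deformation of $Y_0$ to the normal bundle of $Y_1$. Then $Y^\sharp$ is affine, $g+t$ is smooth, and there is an equivalence
$$\Phi(Y^\sharp,g+t)\simeq\cone\big(\Phi(Y_1,g)\to\Phi(Y_0,g)\big)(1)[1]$$
which is natural in the pair $(Y_0,Y_1)$.
\end{lemma}
\begin{proof}
The scheme $Y^\sharp$ is the spectrum of the extended Rees algebra, and $(g,t)\colon Y^\sharp\to\bbA^2_B$ is smooth. The natural map $Y^\sharp\to Y_0\times\bbA^1$ is an isomorphism where $t\neq0$. Over $t=0$, it is the projection of the normal bundle onto $Y_1$ followed by the inclusion of $Y_1$ in $Y_0$.

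The function $t$ cuts out a smooth divisor in $Y^\sharp$, in $Y_0\times\bbA^1$, and in both hypersurfaces $\{g+t=1\}$. Homotopy purity \cite{MV} therefore gives
$$\cone\big(\Phi(Y^\sharp,g+t)\to\Phi(Y_0\times\bbA^1,g+t)\big)\simeq\cone\big(\Phi(Y_1,g)\to\Phi(Y_0,g)\big)(1)[2]\,.$$
Finally $\Phi(Y_0\times\bbA^1,g+t)=0$, since $\{g+t=1\}$ is a section of $Y_0\times\bbA^1\to Y_0$.
\end{proof}

\subsection*{Proof of Proposition \ref{prop:model}}
Multiply the cube of Lemma \ref{lem:cube} by $\bbG_m$, and let $g$ be the coordinate on $\bbG_m$. We have $\Phi(Y\times\bbG_m,g)=Y_+(1)[1]$. Thus we obtain a cube of affine schemes, smooth over $\bbA^1_B$, whose image under $\Phi$ has total cofiber $N$ up to twist and shift. It is enough to show that the dimension of such a cube can be lowered by one.

View the cube as a map $Y_1(-)\to Y_0(-)$ of cubes of smaller dimension. Choose closed immersions $Y_1(I)\subseteq\bbA^{d_I}_B$, and replace $Y_0(I)$ by $Y_0(I)\times\prod_{J\subseteq I}\bbA^{d_J}$. The transition maps on the new factors are the projections, and $Y_1(I)$ maps to the $J$-th factor through $Y_1(J)$. This does not change $\Phi$, and it makes every map $Y_1(I)\to Y_0(I)$ a closed immersion. Now apply Lemma \ref{lem:deform} at every vertex.\qed

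\section{Proof of Theorem \ref{thm:counter}}\label{sec:counter}
Let $\Gamma$ be the group of components of $G$, and $C\subseteq\Gamma$ a cyclic subgroup of order $n$ with generator $\gamma$. It is enough to treat the group $\Gamma$. Put $B:=\bbG_m$, and let $\pi\colon L\to B$ be the connected $C$-cover, so that $L\simeq\bbG_m$. For $N\in\SH(B)$, we write $M(N)\in\DM$ for its image under the exact functor which sends $Y_+$ to $M(Y)$ and commutes with twists.

\subsection*{Step I: a spectrum which vanishes on the cover}

\begin{proposition}\label{prop:N}
There is an object $N$ of the triangulated subcategory of $\SH(B)$ generated by $\one$ and $L_+$ such that $\pi^*N=0$ and $\Hom_{\DM}(M(N),\bbZ[2])\simeq\bbZ/n$.
\end{proposition}
\begin{proof}
We use the Betti realization from $\SH(B)$ to sheaves of spectra on $B(\bbC)$. It is symmetric monoidal and commutes with pull-backs \cite{Ayoub}. We first claim that it is bijective on the groups
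\begin{equation}\label{eq:groups}
\Hom(\one[j],\one)\qquad\text{and}\qquad\Hom(\one[j],L_+),\qquad j=0,1\,.
\end{equation}
The object $L_+$ is self-dual and $L\simeq\bbG_m$, so it is enough to treat the first group. In terms of the motivic stable stems over $\bbC$, this group is $\pi_{j,0}\oplus\pi_{j+1,1}$, and it maps to the sum $\pi^s_j\oplus\pi^s_{j+1}$ of classical stable stems. By Morel \cite{Morel}, $\pi_{0,0}=\bbZ$, and $\pi_{1,1}=\bbZ/2$ is generated by the Hopf map $\eta$. By R\"ondigs--Spitzweck--{\O}stv{\ae}r \cite{RSO}, and because Milnor $K$-theory of $\bbC$ is divisible in positive degrees, $\pi_{1,0}$ and $\pi_{2,1}$ have order two. They are generated by $\eta_{\mathrm{top}}$ and $\eta\eta_{\mathrm{top}}$. All these generators realize to generators, which proves the claim.

Let $S$ be the coequalizer of $\id$ and $\gamma$ on $L_+$, and let $F$ be the fiber of the augmentation $\varepsilon\colon S\to\one$. We have triangles
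$$L_+\stackrel{1-\gamma}{\too}L_+\too S\stackrel{\partial}{\too}L_+[1],\qquad\qquad F\too S\stackrel{\varepsilon}{\too}\one\too F[1]\,.$$
The object $\pi^*S$ is the suspension spectrum of an $n$-gon with a disjoint base point. Hence $\pi^*F\simeq\one[1]$ is a direct summand of $\pi^*S$. The realization of $S$ is the fiberwise suspension spectrum of an oriented circle bundle over $\bbC^\times$, and such a bundle is trivial. In the topological category there is therefore a map $v'\colon\one[1]\to S$ which identifies $\one[1]$ with the fiber of $\varepsilon$.

We lift $v'$ to $\SH(B)$ using \eqref{eq:groups}. The map $\partial v'$ lifts to a map $\one[1]\to L_+[1]$. By injectivity for $j=0$, this lift is killed by $1-\gamma$, so it equals $\partial v$ for some $v\colon\one[1]\to S$. By surjectivity for $j=1$, we can modify $v$ by an element of $\Hom(\one[1],L_+)$ so that $v$ realizes to $v'$. By injectivity for $j=1$, we then have $\varepsilon v=0$. Hence $v$ factors through a map $u\colon\one[1]\to F$.

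Put $N:=\cone(u)$. The map $\pi^*u$ is an endomorphism of $\one[1]$ over $L\simeq\bbG_m$ with invertible realization. Realization is bijective on this endomorphism ring, so $\pi^*u$ is invertible and $\pi^*N=0$.

The object $N$ has a filtration with graded pieces $\one[-1]$, $L_+$, $L_+[1]$ and $\one[2]$. The weight zero motivic cohomology of $\bbG_m$ is $\bbZ$, in degree $0$. Hence $\Hom(M(N),\bbZ[*])$ is the cohomology of a complex $\bbZ\to\bbZ\to\bbZ\to\bbZ$ placed in degrees $-1,0,1,2$. Its differentials can be computed on a fiber of the realization. They are $\pm1$, $0$ and $\pm n$, the last because the fundamental class of the $n$-gon is the sum of its edges. The cohomology in degree $2$ is thus $\bbZ/n$.
\end{proof}

Let $(Y,g)$ be a pair attached to $N$ by Proposition \ref{prop:model}, and put $Z:=g^{-1}(1)$. Define
$$Y':=\Gamma\times^C(Y\times_BL),\qquad Z':=\Gamma\times^C(Z\times_BL)\,.$$
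These are smooth affine varieties with free $\Gamma$-actions, and their quotients are $Y$ and $Z$. Proposition \ref{prop:N} gives the following:
\begin{itemize}
\item[(a)] the map $Z'_+\to Y'_+$ is an equivalence in $\SH(\bbC)$;
\item[(b)] the cone of $M(Z)\to M(Y)$ is $M(N)$, up to twist and shift.
\end{itemize}
Both properties persist when $Y'$ is replaced by the total space of an equivariant vector bundle over it and $g$ by its pull-back.

\subsection*{Step II: a complete intersection}
We arrange that $Y'$ is the zero scheme of an equivariant polynomial map $f\colon V\to E$ between representations of $\Gamma$, with $f$ smooth along $Y'$. Note that all short exact sequences of equivariant vector bundles on $Y'$ split.

Embed $Y'$ in a representation $V_1$, and replace $Y'$ by the total space of its normal bundle. The tangent bundle of $Y'$ is now $Y'\times V_1$. Embed the new $Y'$ in a representation $V_2$. Its normal bundle in $V_2\oplus V_1$ is then $Y'\times V_2$. Lifting this trivialization to the ideal of $Y'$ gives an equivariant map $f_0\colon V_2\oplus V_1\to V_2$. It is smooth along $Y'$, and its zero scheme is a disjoint union $Y'\sqcup Y''$.

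Choose an invariant function $e$ which is $0$ on $Y'$ and $1$ on $Y''$. As in \cite{MK}, add an invariant variable $y$ and put $f:=(f_0,\,e+(1-e)y)$. The zero scheme of $f$ is $Y'\times0$, as required. We also extend $g$ to an invariant function on the source $V$ of $f$.

\subsection*{Step III: the contractible variety}
Consider the $\Gamma$-variety
$$X:=\{(x,\xi)\in V\times E^\vee\mid h(x,\xi)=0\},\qquad h(x,\xi):=\xi(f(x))-g(x)+1\,.$$
At points with $f(x)\neq0$, the derivative of $h$ in $\xi$ is nonzero. At points of $X$ with $f(x)=0$, we have $x\in Z'$, and $dh$ restricts to $-dg\neq0$ on $T_xY'=\ker df$. Hence $X$ is smooth, and $f\colon X\to E$ is smooth along its zero locus $Z'\times E^\vee$.

Put $V^\circ:=V\setminus Y'$ and $X^\circ:=X\setminus(Z'\times E^\vee)$, and let $r:=\dim E$. The projection $X^\circ\to V^\circ$ is a torsor under a vector bundle, and hence an $\bbA^1$-equivalence. By homotopy purity, the map $X/X^\circ\to V/V^\circ$ identifies with $\bbT^r\wedge Z'_+\to\bbT^r\wedge Y'_+$. It follows from (a) that $X_+\to V_+$ is an equivalence in $\SH(\bbC)$. Choose a base point $z_0\in X(\bbC)$. By compactness, the identity of $\bbT^s\wedge X$ is null-homotopic for some $s\geq1$, so $\bbT^s\wedge X$ is $\bbA^1$-contractible.

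Now repeat the construction with $(V\oplus\bbA^s,E\oplus\bbA^s,f\oplus\id)$ in place of $(V,E,f)$, where $\Gamma$ acts trivially on $\bbA^s$. This yields
$$X^{(s)}=\Big\{(z,\alpha,\beta)\in(V\times E^\vee)\times\bbA^s\times\bbA^s\ \Big|\ h(z)+\sum_i\alpha_i\beta_i=0\Big\}\,.$$
Embed $\bbA^s$ in $X^{(s)}$ by $\alpha\mapsto(z_0,\alpha,0)$. The open subset $\{\alpha\neq0\}$ of $X^{(s)}$ is a torsor under a vector bundle over $V\times E^\vee\times(\bbA^s\setminus0)$. So the inclusion of $\bbA^s\setminus0$ in it is an $\bbA^1$-equivalence. The closed subset $\{\alpha=0\}$ is $X\times\bbA^s$, it is cut out transversally, and it meets the embedded $\bbA^s$ transversally at the point $(z_0,0,0)$. Homotopy purity gives
$$X^{(s)}\simeq X^{(s)}/\bbA^s\simeq(\bbT^s\wedge X_+)/\bbT^s\simeq\bbT^s\wedge X\,.$$
After replacing $(V,E,f)$ in this way, we may therefore assume that $X$ is $\bbA^1$-contractible.

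\subsection*{Step IV: the quotient}
Over an invariant affine open subset of $V^\circ$, the torsor $X^\circ\to V^\circ$ has an equivariant section, by averaging. It is then an equivariant vector bundle, whose scaling homotopy descends to the quotient by $\Gamma$. By Mayer--Vietoris, $M(X^\circ/\Gamma)\simeq M(V^\circ/\Gamma)$.

The group $\Gamma$ acts freely near $Y'\subseteq V$ and near $Z'\times E^\vee\subseteq X$. So $V/\Gamma$ and $X/\Gamma$ are smooth near the images of these subvarieties, which are $Y$ and a vector bundle over $Z$. Moreover, $X/\Gamma\to V/\Gamma$ is transverse to $Y$. Excision and the Gysin triangles give
$$\cone\big(M(X/\Gamma)\to M(V/\Gamma)\big)\simeq\cone\big(M(Z)\to M(Y)\big)(r)[2r]\,.$$
Scaling contracts $V/\Gamma$, so the left-hand side is $\rM(X/\Gamma)[1]$. By (b), $\rM(X/\Gamma)$ is therefore $M(N)$ up to twist and shift. Theorem \ref{thm:counter} now follows from Proposition \ref{prop:N}.

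\end{document}
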